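\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\cD{\mathcal{D}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cF{\mathcal{F}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The $(0,2)$-McKay Correspondence]{A Short Proof of the $(0,2)$-McKay
Correspondence for the $G$-Hilbert Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gaines: among the crepant resolutions of
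$\CC^3/\ZZ_r$ with $r$ prime, the $G$-Hilbert scheme has the fewest first order
deformations of the tangent sheaf, and their number is the singlet count of the
orbifold conformal field theory. We compare the two counts one torus weight at a
time, by following a line across the toric diagram. This gives an exact formula
for their difference on every resolution. The difference is always even, and a
basic property of $G$-clusters shows that it vanishes for the $G$-Hilbert scheme.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\ZZ_r$ be a subgroup of $SL(3,\CC)$ of prime order. The orbifold
$\CC^3/G$ may have many crepant resolutions $X$, and the number of first order
deformations of the tangent sheaf $\cT$ varies with $X$. The orbifold conformal
field theory \cite{DHVW} predicts a single number, the count $s(G)$ of its
twisted singlets. Aspinwall \cite{A} conjectured that the prediction is correct
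when $X$ is the $G$-Hilbert scheme. The main theorem of Gaines
\cite[Theorem 1.1]{G} confirms this and says that no other crepant resolution has
fewer deformations.

We keep the conventions of these papers. First, the singularity is assumed to be
isolated. For prime $r$ this excludes only the action with weights $(1,-1,0)$,
where the crepant resolution is unique and the count is infinite
\cite[\S4.1]{G}. Second, since $X$ is not compact, the deformations that are
counted are the \emph{framed} ones. As in \cite[\S3]{G}, this means that $\cT$ is
replaced by a split sheaf $\cD$, recalled in Section 3, and that the count is
\[
 \delta(X)=\dim\Ext^1(\cD,\cD).
\]
This is the number that \cite{G} refers to as the dimension of
$\Ext^1(\cT,\cT)$. We will also treat the unframed group.

\begin{theorem}\label{main}
Let $X$ be a crepant resolution of $\CC^3/G$.
\begin{enumerate}
\item[(a)] The difference $\delta(X)-s(G)$ is a non-negative even integer. It is
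zero when $X$ is the $G$-Hilbert scheme.
\item[(b)] The difference $\delta(X)-\dim\Ext^1(\cT,\cT)$ depends only on $G$.
\end{enumerate}
In particular the $G$-Hilbert scheme minimizes both the framed and the unframed
count, and its framed count is the prediction of the conformal field theory.
\end{theorem}

Part (a) contains Gaines's theorem. The framing is needed for the agreement with
$s(G)$: for $\CC^3/\ZZ_3$ there are nine singlets, but the unframed group is zero
(see Section 7).

The proof in \cite{G} counts singlets using the Hirzebruch--Jung continued
fractions at the three corners of the toric diagram. It builds a triangulation
from the singlets, matches it edge by edge with the knockout algorithm of Craw
and Reid \cite{CR}, and then considers flops to get minimality. We use none of
these steps, and we never determine the fan of the $G$-Hilbert scheme. Our
argument has two parts. In Section 5, a discrete intermediate value argument
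shows that $\delta(X)-s(G)$ is twice the number of deformations whose weight has
two negative coordinates. In Section 6 we show in a few lines that the
$G$-Hilbert scheme has no such deformation.

Sections 3 and 4 put the two counts in a common form. They contain known
material, with proofs included. The computation of the Ext groups is due to
Aspinwall \cite{A}. Labeling deformations and singlets by integer triples is
Gaines's idea, and our Proposition \ref{singlets} is a form of
\cite[Proposition 5.1]{G}. The monomial bases used in Section 6, and their
comparison across an edge, come from Nakamura's theory of $G$-graphs \cite{N}.
Aspinwall and Gaines \cite[\S2.4]{AG} observed that the excess is even in the
special case of flops inside a regular tessellation.

\section{Crepant Resolutions of the Orbifold}

We use standard toric geometry, as in \cite{CLS}. Let $G$ act on the coordinates
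$x_1,x_2,x_3$ with weights $(a_1,a_2,a_3)$. No $a_i$ is divisible by $r$, but
their sum is, so $r$ is odd. Put
\[
 N=\ZZ^3+\ZZ\cdot\tfrac1r(a_1,a_2,a_3),\qquad M=\Hom(N,\ZZ)\subset\ZZ^3 .
\]
Thus $m\in M$ exactly when the Laurent monomial $x^m$ is $G$-invariant. In
particular $\one=(1,1,1)$ lies in $M$.

Let $\Delta$ be the triangle whose corners are the standard basis vectors
$e_1,e_2,e_3$. We view $m\in M$ as an affine function on $\Delta$, with
$m(e_i)=m_i$. Apart from the corners, every lattice point of $\Delta$ is
interior. These \emph{interior points} are the triples $\nu$ with $0<\nu_i<1$ and
$\sum\nu_i=1$ for which $(e^{2\pi i\nu_1},e^{2\pi i\nu_2},e^{2\pi i\nu_3})\in G$.
Let $n$ be their number.

A crepant resolution $X$ corresponds to a triangulation of $\Delta$ that uses all
the lattice points.\footnote{Every crepant resolution is toric. It has the same
exceptional divisors as a toric one, so the two agree in codimension one, and the
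vector fields generating the torus action extend to it. They are complete because
the resolution is proper over $\CC^3/G$.}
The vertices of each triangle form a basis of $N$. Each vertex $u$ gives a
divisor $D_u$, which is a smooth complete toric surface when $u$ is interior. We
write $D_i$ for $D_{e_i}$. An edge is \emph{inner} if it is not a side of
$\Delta$.

As a running example we take $\CC^3/\ZZ_{11}$ with weights $(1,2,8)$. Its
interior points are
\[
 u_4=\tfrac1{11}(1,2,8),\ \ u_5=\tfrac1{11}(2,4,5),\ \ u_6=\tfrac1{11}(3,6,2),\ \
 u_7=\tfrac1{11}(6,1,4),\ \ u_8=\tfrac1{11}(7,3,1).
\]

\section{Deformations of the Tangent Sheaf}

The toric Euler sequence gives an exact sequence \cite[\S3.1]{A}
\begin{equation}\label{tangent}
 0\to\cW\to\cT\to\cQ\to0,\qquad
 \cW=\bigoplus_{i=1}^3\cO(D_i),\quad
 \cQ=\bigoplus_{u\text{ interior}}\cO_{D_u}(D_u),
\end{equation}
where the first map is given by the vector fields $x_i\,\partial/\partial x_i$.
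The sheaf in the definition of $\delta(X)$ is $\cD=\cW\oplus\cQ$.

\subsection{Arrows}

Let $uv$ be an inner edge, lying in the triangles $uvp$ and $uvq$. We say that
this edge carries an \emph{arrow from $u$ to $v$ of weight $m\in M$} if
\[
 m(u)=0,\qquad m(v)=-1,\qquad m(p)\ge0,\qquad m(q)\ge0 .
\]
Let $A(m)$ be the number of arrows of weight $m$ in the triangulation.

The curve $C=D_u\cap D_v$ is a $\PP^1$, and we have the usual relation
\[
 p+q+\alpha u+\beta v=0,\qquad \alpha=D_u\cdot C,\quad\beta=D_v\cdot C,\quad
 \alpha+\beta=-2 .
\]
An arrow from $u$ to $v$ is determined by the non-negative integers $m(p)$ and
$m(q)$, subject only to $m(p)+m(q)=\beta$. Hence
\begin{equation}\label{curve}
 \#\{\text{arrows from $u$ to $v$}\}=\max(0,\beta+1)=h^0(C,\cO(D_v)).
\end{equation}
If $v$ is a corner, the relation $(p-v)+(q-v)=-\alpha(u-v)$ forces $\alpha\le-1$,
and so $\beta\ge-1$. Therefore no arrow starts at a corner, and
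$H^1(C,\cO(D_v))=0$ when $v$ is a corner.

\subsection{The Ext Groups}

\begin{proposition}\label{ext}
We have $\delta(X)=3n+\sum_{m\in M}A(m)$. Moreover, the groups $\Hom(\cW,\cQ)$,
$\Ext^1(\cW,\cQ)$, $\Ext^1(\cW,\cW)$ and $\Ext^2(\cQ,\cW)$ are zero.
\end{proposition}

\begin{proof}
Let $u$ be interior. The sheaf $K_u=\cO_{D_u}(D_u)$ is the canonical bundle of
$D_u$, and $\cO_{D_u}$ has no higher cohomology. Let $C=D_u\cap D_i$, which may
be empty. From $0\to\cO_{D_u}\to\cO_{D_u}(D_i)\to\cO_C(D_i)\to0$ and
\eqref{curve} we get
\begin{equation}\label{surface}
 h^0(\cO_{D_u}(D_i))=1+\#\{\text{arrows from $u$ to $e_i$}\},\qquad
 h^1(\cO_{D_u}(D_i))=h^2(\cO_{D_u}(D_i))=0 .
\end{equation}
By Serre duality on $D_u$, this gives $\Hom(\cW,\cQ)=\Ext^1(\cW,\cQ)=0$.

The resolution $0\to\cO\to\cO(D_u)\to K_u\to0$ shows that $\Ext^*(K_u,\cF)$ is
the hypercohomology of the complex $\cF(-D_u)\to\cF$, placed in degrees $0$ and
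$1$. For $\cF=K_u$ the map is zero, so
$\Ext^1(K_u,K_u)=H^1(\cO_{D_u})\oplus H^0(K_u)=0$. For the other summands $\cF$
of $\cD$ the map is injective, so $\Ext^j(K_u,\cF)=H^{j-1}(\cF|_{D_u})$. By
\eqref{curve} and \eqref{surface}, we find that $\Ext^2(\cQ,\cW)=0$ and that
$\Ext^1(\cQ,\cW)\oplus\Ext^1(\cQ,\cQ)$ has dimension $3n+\sum A(m)$.

It remains to see that $H^1(X,\cO(D_j-D_i))=0$. For a divisor $\sum c_wD_w$, the
weight $m$ part of $H^1$ is the reduced cohomology $\widetilde H^0(V)$, where $V$
is the subcomplex spanned by the vertices $w$ with $m(w)<-c_w$
\cite[Theorem 9.1.3]{CLS}. In our case the vertices of $V$ are those with
$m(w)+w_j<0$, possibly together with $e_i$. The vertices in an open half-plane,
if there are any, span a connected subcomplex that contains a corner. Since any
two corners are adjacent, $V$ is connected or empty.
\end{proof}

\section{Counting Singlets}

The singlets lie in twisted sectors, one for each interior point $\nu$. Set
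$\tilde\nu_i=\nu_i-\frac12$ if $\nu_i<\frac12$, and $\tilde\nu_i=\nu_i-\frac32$
if $\nu_i>\frac12$. The number of singlets in the sector $\nu$ is the coefficient
of $t^0z^0$ in
\[
 t^{E}z^{-\frac32-\sum\tilde\nu_i}\prod_{i=1}^3
 \frac{(1+t^{1+\tilde\nu_i}z^{-1})(1+t^{-\tilde\nu_i}z)}
      {(1-t^{\nu_i})(1-t^{1-\nu_i})},
\]
where $E=\frac12\sum\bigl(\nu_i(1-\nu_i)+\tilde\nu_i(1+\tilde\nu_i)\bigr)-\frac58$;
see \cite[\S5]{G} and \cite[\S2.1]{AG}. By definition, $s(G)$ is the sum of these
coefficients.

Let $M_1$ and $M_2$ be the sets of $m\in M$ with exactly one and exactly two
negative coordinates. For $m\in M_1$ with $m_i<0$, define
\[
 S(m)=\#\{\text{interior points $\nu$ with } m(\nu)=m_i+1\}.
\]

\begin{proposition}\label{singlets}
We have $s(G)=3n+\sum_{m\in M_1}S(m)$.
\end{proposition}

\begin{proof}
The product counts monomials in the following variables, with each $\gamma_i$ and
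$\bar\gamma_i$ used at most once. The energy is the exponent of $t$ and the
charge is the exponent of $z$.
\[
\begin{array}{c|cccc}
 & x_i&\rho_i&\gamma_i&\bar\gamma_i\\ \hline
 \text{energy}&\nu_i&1-\nu_i&1+\tilde\nu_i&-\tilde\nu_i\\
 \text{charge}&0&0&-1&1
\end{array}
\]
Fix $\nu$. For $\{i,j,k\}=\{1,2,3\}$, let $n_i$ be the number of solutions in
non-negative integers of
\begin{equation}\label{sol}
 c_j\nu_j+c_k\nu_k+l(1-\nu_i)=\nu_i .
\end{equation}
Counting $x_i$ itself, there are $1+n_i$ monomials $x^c\rho_i^l$ of energy
$\nu_i$. If $\nu_i<\frac12$, they all have $l=0$. We claim that the sector has
$\sum_i(1+n_i)$ singlets.

\emph{Case 1: all $\nu_i<\frac12$.} The factor in front of the product is
$t^{-1/2}z^{-1}$, so we need energy $\frac12$ and charge $1$. Every $\rho_i$ and
$\gamma_i$ has energy above $\frac12$. The singlets are therefore the monomials
$\bar\gamma_ix^c$ in which $x^c$ has energy $\nu_i$, and the claim follows.

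\emph{Case 2: some $\nu_i>\frac12$, say $\nu_3$.} The factor in front is
$t^{-\nu_3}$, so we need energy $\nu_3$ and charge $0$. This rules out $\rho_1$
and $\rho_2$. The singlets with no $\gamma$ are the $1+n_3$ monomials
$x^c\rho_3^l$ of energy $\nu_3$. The only products $\gamma_j\bar\gamma_k$ of
energy at most $\nu_3$ are $\gamma_3\bar\gamma_1$ and $\gamma_3\bar\gamma_2$, so
every other singlet contains exactly one such pair. The pair
$\gamma_3\bar\gamma_k$ has energy $\nu_3-\nu_k$. The remaining factor then has
energy $\nu_k<1-\nu_3$, so it is one of the $1+n_k$ monomials $x^c$ of that
energy. This proves the claim.

Now put $m_i=-l-1$, $m_j=c_j$ and $m_k=c_k$. Equation \eqref{sol} becomes
$m(\nu)=m_i+1$. Since $r$ is prime, $\nu$ generates $N/\ZZ^3$, so this equation
forces $m\in M$. Summing over $\nu$ gives the proposition.
\end{proof}

In the example, the sectors $u_4,\dots,u_8$ have $14,4,5,7,9$ singlets, so
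$s(G)=39$.

\section{Relationship between Singlets and Deformations}

Let $m^*=-\one-m$. This involution exchanges $M_1$ and $M_2$. The numbers $A(m)$
and $A(m^*)$ depend on the triangulation, but their difference does not.

\begin{proposition}\label{cross}
For every crepant resolution and every $m\in M_1$, we have $A(m)-A(m^*)=S(m)$.
\end{proposition}

\begin{proof}
Say $m_3<0$. If the values of $m$ at two lattice points of the plane of $\Delta$
never differ by $1$, all three numbers are zero. Otherwise we can choose affine
coordinates $(\xi,m)$ that identify the lattice in this plane with $\ZZ^2$. We
think of $m$ as the height.

The line $m=-\frac12$ contains no vertex, and it separates $e_3$ from $e_1$ and
$e_2$. List the edges that it crosses from left to right as $E_0,\dots,E_\ell$.
The first and last are the sides of $\Delta$ through $e_3$, and the others are
inner. Let $(\xi_j,\eta_j)$ be the vector along $E_j$ with $\eta_j>0$, and call
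$\lambda_j=\xi_j/\eta_j$ its \emph{slope}. Note that $\lambda_0<\lambda_\ell$.

Consecutive edges are two sides of a triangle of area $\frac12$, so
\begin{equation}\label{farey}
 \lambda_{j+1}-\lambda_j=\pm\frac1{\eta_j\eta_{j+1}} .
\end{equation}
The sign is positive if their common vertex is below the line, and negative if it
is above. An integer other than $\lambda_j$ is at distance at least $1/\eta_j$
from $\lambda_j$. So, as always for Farey neighbors, \emph{the sequence of slopes
never jumps over an integer}.

Since edge vectors are primitive, $\lambda_j$ is an integer exactly when
$\eta_j=1$, that is, when the ends of $E_j$ have heights $-1$ and $0$. Suppose
that $E_j$ is such an edge and is inner, with opposite vertices $p$ and $q$. It
carries an arrow of weight $m$ exactly when $p$ and $q$ are both above the line.
It carries an arrow of weight $m^*$ exactly when both are below. By the sign rule
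in \eqref{farey}, these two conditions say that
\[
 \lambda_{j-1}<\lambda_j<\lambda_{j+1}\qquad\text{and}\qquad
 \lambda_{j-1}>\lambda_j>\lambda_{j+1},
\]
respectively. Every arrow of weight $m$ or $m^*$ lies on one of these edges. Thus
$A(m)$ is the number of times the sequence passes upward through an integer, and
$A(m^*)$ is the number of times it passes downward through one.

No inner edge has slope $\lambda_0$ or $\lambda_\ell$, since it would be a
translate of a side of $\Delta$. Through any integer other than these values,
upward and downward passages alternate. There is one more upward passage than
downward if the integer lies between $\lambda_0$ and $\lambda_\ell$, and there
are equally many otherwise. Therefore
\[
 A(m)-A(m^*)=\#\{c\in\ZZ:\lambda_0<c<\lambda_\ell\}.
\]
These integers correspond to the lattice points $e_3+(c,1)$ of height $m_3+1$
that lie strictly inside the angle of $\Delta$ at $e_3$. Because
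$m_3+1\le0\le m_1,m_2$, all such points lie in $\Delta$. They are exactly the
interior points counted by $S(m)$.
\end{proof}

\begin{corollary}\label{excess}
For every crepant resolution,
$\displaystyle\delta(X)=s(G)+2\sum_{m\in M_2}A(m)$.
\end{corollary}

\begin{proof}
The weight of an arrow takes the values $-1$ and $0$ on $\Delta$, so it has a
negative coordinate and a non-negative one. It therefore lies in $M_1$ or $M_2$.
By Propositions \ref{ext}, \ref{cross} and \ref{singlets}, in that order,
\[
 \delta(X)=3n+\sum_{m\in M_1}\bigl(A(m)+A(m^*)\bigr)
 =3n+\sum_{m\in M_1}\bigl(S(m)+2A(m^*)\bigr)=s(G)+2\sum_{m\in M_2}A(m).\qedhere
\]
\end{proof}

Figure \ref{fig} illustrates the argument for $\CC^3/\ZZ_{11}$ and $m=(0,-4,1)$.
The slopes are $\frac14,0,1,0,1,\frac34,\frac45$. They touch integers but never
pass through one, so $A(m)=A(m^*)=S(m)=0$. If we flop the edge $u_5u_7$ to
$u_4u_8$, the slopes become $\frac14,0,1,2,1,\frac34,\frac45$. They now pass
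through $1$ in both directions, which creates one arrow of weight $m$ and one of
weight $m^*=(-1,3,-2)$. This accounts for the value $\delta(X)=41$ found for that
resolution in \cite[\S2.3]{AG}.

\begin{figure}[ht]
\begin{tikzpicture}[x=1.7cm,y=1cm]
 \coordinate (e1) at (0,0);  \coordinate (e2) at (-1,-4);
 \coordinate (e3) at (3,1);  \coordinate (u4) at (2,0);
 \coordinate (u5) at (1,-1); \coordinate (u6) at (0,-2);
 \coordinate (u7) at (1,0);  \coordinate (u8) at (0,-1);
 \draw (e1)--(e2)--(e3)--cycle;
 \draw (e3)--(u4)--(u5)--(u6)--(u8)--(e1)--(u7)--(u4);
 \draw (e3)--(u7)--(u5)--(u8)--(u7);
 \draw (e2)--(u8) (e2)--(u6) (e2)--(u5) (e2)--(u4);
 \draw[dashed] (-0.8,-0.5)--(2.7,-0.5) node[right] {$m=-\frac12$};
 \foreach \P in {e1,e2,e3,u4,u5,u6,u7,u8} \fill (\P) circle (1.5pt);
 \node[above left] at (e1) {$e_1$}; \node[left] at (e2) {$e_2$};
 \node[right] at (e3) {$e_3$};      \node[below right] at (u4) {$u_4$};
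 \node[below right] at (u5) {$u_5$};
 \node[right] at (0,-1.7) {\small$u_6$};
 \node[above] at (0.9,-0.06) {\small$u_7$};
 \node[below right] at (u8) {\small$u_8$};
\end{tikzpicture}
\caption{The $G$-Hilbert scheme of $\CC^3/\ZZ_{11}$, drawn with height
$m=(0,-4,1)$.}\label{fig}
\end{figure}

\section{The $G$-Hilbert Scheme}

A \emph{$G$-cluster} is a $G$-invariant finite subscheme of $\CC^3$ whose
coordinate ring is the regular representation of $G$. The $G$-Hilbert scheme is
the fine moduli space of $G$-clusters. We use only this definition and the fact,
implicit in the statement of the theorem, that it is a toric crepant resolution
of $\CC^3/G$ \cite{N,BKR}. In this section we work with its triangulation.

\subsection{Monomial Bases}

Each triangle $\sigma$ gives a torus-fixed cluster, which is cut out by a
monomial ideal. Let $\Gamma_\sigma$ be the set of exponents of the monomials
outside this ideal. It contains one exponent for each character of $G$, and
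different triangles give different sets.

The clusters whose coordinate ring has these monomials as a basis form a
torus-invariant open set. This set contains the fixed point, so it contains the
affine chart of $\sigma$. Let $b\in\Gamma_\sigma$, and let $x^a$ be a monomial
with the same character as $x^b$. Over the chart we have $x^a=fx^b$ on the
universal cluster, for some regular function $f$. Restricting to free orbits
shows that $f=x^{a-b}$. Hence
\begin{equation}\label{minimal}
 b\in\Gamma_\sigma,\quad a\in\ZZ_{\ge0}^3,\quad a-b\in M
 \qquad\Longrightarrow\qquad a-b\text{ is non-negative on }\sigma .
\end{equation}
For $k\in\ZZ^3$, let $k^+$ be the vector with coordinates $\max(k_i,0)$.
Inequalities between vectors are meant coordinatewise.

\begin{lemma}\label{wall}
Let $k\in M$ be a primitive vector that vanishes on an edge. If $g\in M$ and
$g\le k^+$, then $g$ is non-positive on that edge.
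\end{lemma}

\begin{proof}
If the edge is a side $e_ie_j$, then $k_i=k_j=0$, so $g_i,g_j\le0$. Otherwise it
separates triangles $\sigma$ and $\sigma'$, labeled so that $k$ is non-negative
on $\sigma$. Choose distinct $b\in\Gamma_\sigma$ and $b'\in\Gamma_{\sigma'}$ with
the same character. By \eqref{minimal}, $b'-b$ is non-negative on $\sigma$ and
non-positive on $\sigma'$. It is therefore a positive integer multiple of $k$,
and so $b'\ge k^+\ge g$. Now apply \eqref{minimal} to $\sigma'$ with $a=b'-g$. It
shows that $-g$ is non-negative on $\sigma'$.
\end{proof}

\subsection{Weights of Arrows}

\begin{proposition}\label{hilb}
For the $G$-Hilbert scheme, $A(m)=0$ for every $m\in M_2$.
\end{proposition}

\begin{proof}
Suppose that there is an arrow from $u$ to $v$ of weight $m$, with opposite
vertices $p$ and $q$, and that $m_1,m_2<0$. Put $g=m+\one$. Then
\[
 g_1,g_2\le0,\qquad g(u)=1,\qquad g(v)=0,\qquad g(p),g(q)\ge1 .
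\]
Let $h\in M$ be a primitive vector vanishing on $uv$, with its sign chosen so
that $h_3\le0$. It takes the value $1$ at one of the opposite vertices, say $p$.
Define $k\in M$ by $k(u)=1$ and $k(v)=k(p)=0$. Evaluating on the basis $u,v,p$
gives
\[
 g=k+g(p)\,h .
\]
So $g_3\le k_3$, and therefore $g\le k^+$. Lemma \ref{wall}, applied to the edge
$vp$, gives $g(p)\le0$. This is a contradiction.
\end{proof}

\section{Proof of the Main Theorem}

Part (a) of Theorem \ref{main} is Corollary \ref{excess} together with
Proposition \ref{hilb}. This completes the proof of Gaines's theorem.

For part (b) we use \eqref{tangent} and the vanishing statements in Proposition
\ref{ext}. These give $\Ext^1(\cW,\cT)=0$. Also $\Hom(\cQ,\cT)=0$, because $\cQ$
is a torsion sheaf. So we have exact sequences
\begin{gather*}
 0\to\Hom(\cQ,\cQ)\to\Ext^1(\cQ,\cW)\to\Ext^1(\cQ,\cT)\to\Ext^1(\cQ,\cQ)\to0,\\
 0\to\Hom(\cT,\cT)\to\Hom(\cW,\cT)\to\Ext^1(\cQ,\cT)\to\Ext^1(\cT,\cT)\to0 .
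\end{gather*}
Since $\Hom(\cQ,\cQ)=\CC^n$, the first gives $\dim\Ext^1(\cQ,\cT)=\delta(X)-n$.
The second then gives
\[
 \delta(X)-\dim\Ext^1(\cT,\cT)=n+\dim\bigl(\Hom(\cW,\cT)/\Hom(\cT,\cT)\bigr).
\]
The sheaves $\cW$ and $\cT$ are locally free, so the right side is unchanged if
we remove the torus orbits of codimension at least two. The remaining open set,
and the map $\cW\to\cT$ on it, are the same for all triangulations. This proves
(b).\qed

\medskip
For $\CC^3/\ZZ_3$ we have $\Ext^1(\cQ,\cQ)=0$ and
$\Ext^1(\cQ,\cW)=H^0(\PP^2,\cO(1))^{\oplus3}$, so $\delta(X)=9$. The class of
\eqref{tangent} is a nonzero multiple of $(x_1,x_2,x_3)$, and its images under
the constant matrices in $\Hom(\cW,\cW)$ fill out $\Ext^1(\cQ,\cW)$. The two
sequences above then give $\Ext^1(\cT,\cT)=0$, as stated in the introduction.

\section{Future Directions}

By Corollary \ref{excess}, a resolution agrees with the conformal field theory
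exactly when none of its arrows has weight in $M_2$. The $G$-Hilbert scheme need
not be the only such resolution, since $\CC^3/\ZZ_{11}$ has two
\cite[\S2.3]{AG}. It would be interesting to classify them. On the other
resolutions, Proposition \ref{cross} shows that the extra deformations come in
equal numbers in the weights $m$ and $m^*$. Worldsheet instantons are expected to
make the extra deformations massive \cite{A,AG}, and one may ask whether the mass
terms pair these two weight spaces.

\end{document}
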